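\documentclass[12pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateA}{Theorem \ref{thm:main}}
\newtheorem*{restateB}{Theorem \ref{thm:box}}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title{An AM--GM Approach to Tree-arrangeable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Lee, and Lee proved that every tree-arrangeable bipartite graph $H$
satisfies Sidorenko's inequality $t_H(G)\ge t_{K_2}(G)^{|E(H)|}$.
We prove this theorem with one application of the inequality of arithmetic
and geometric means. The number $1/t_H(G)$ is split into $|E(H)|$ factors,
each a function of the same random star in $G$, and each of mean at most
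$1/t_{K_2}(G)$. The proof uses no entropy, no gluing of probability measures,
and no regularization of $G$. We also deduce the second theorem of Kim, Lee,
and Lee, on Cartesian products with trees, from the first.
\end{abstract}

\section{Introduction}

This paper concerns an inequality proposed by Sidorenko \cite{Sid}, and in
a different form by Erd\H{o}s and Simonovits \cite{ErSi}. All graphs are
finite and simple. Write $\Hom(H,G)$ for the set of \emph{homomorphisms}
from $H$ to $G$, the maps $V(H)\to V(G)$ that send edges to edges, and put
$t_H(G)=|\Hom(H,G)|/|V(G)|^{|V(H)|}$. A bipartite graph $H$ has
\emph{Sidorenko's property} if
\begin{equation}\label{eq:sido}
 t_H(G)\ge t_{K_2}(G)^{|E(H)|}\qquad\text{for every graph $G$.}
\end{equation}

Sidorenko conjectured that all bipartite graphs have this property, and
verified it for trees, even cycles, and complete bipartite graphs.
Hatami \cite{Hat} added hypercubes, and Conlon, Fox, and Sudakov \cite{CFS}
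added the graphs in which some vertex is joined to the whole opposite side.
A recent preprint \cite{OAI} gives a counterexample to the conjecture on
$35$ vertices, so it is all the more natural to ask why \eqref{eq:sido}
holds when it does.

\medskip

Let $H$ have bipartition $A\cup B$, and let $\Lambda_u$ be the neighborhood
of $u$ in $H$. Following Kim, Lee, and Lee \cite{KLL}, call $A$
\emph{$T$-arrangeable}, for a tree $T$ on $A$, if
\begin{equation}\label{eq:arr}
 \Lambda_u\cap\Lambda_v\subseteq\Lambda_w
 \qquad\text{whenever $w$ lies on the path of $T$ from $u$ to $v$.}
\end{equation}
In other words, the neighbors of each non-isolated $b\in B$ form a subtree
of $T$. The graph $H$ is \emph{tree-arrangeable} if this happens for some
bipartition and some $T$. The main theorem of \cite{KLL} is the following.

\begin{theorem}\label{thm:main}
Every tree-arrangeable bipartite graph has Sidorenko's property.
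\end{theorem}

Taking $T$ to be a star recovers the result of Conlon, Fox, and Sudakov.

The proof in \cite{KLL} builds a probability density by two successive
normalizations, shows that it does not depend on the root of $T$, and applies
Jensen's inequality to $\ln z$ and $z\ln z$. Szegedy \cite{Sz} and Conlon,
Kim, Lee, and Lee \cite{CKLL} later proved more general results by entropy,
a method that goes back to Kopparty and Rossman \cite{KR} and is surveyed in
\cite{Sam}. Coregliano and Razborov \cite{CR} gave another generalization,
based on a reduction to biregular hosts.

The simplest earlier proof that we know is Szegedy's
\cite[Proposition 3.1]{Sz}. It assembles a random homomorphism by
conditionally independent couplings, which for a tree-arrangeable graph means
gluing one random star for each vertex of $A$. One checks that the marginals
to be glued agree and that they survive each gluing. One then uses the
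inclusion--exclusion formula for the relative entropy of a coupling, the
non-negativity of relative entropy, and the fact that the uniform
distribution on $\Hom(H,G)$ minimizes it.

Our proof needs none of these steps. It uses just one random star, and sends
\emph{all} of $A$ to its center. Such a homomorphism has far too little
entropy for the usual argument. But the recursion that counts homomorphisms
along $T$ gives an exact formula for $1/t_H(G)$ that is valid at every
homomorphism, however degenerate. We evaluate the formula at the random star
and apply the AM--GM inequality.

The ingredients have precedents. The formula is the familiar factorization of
a Markov random field along a tree decomposition \cite{Lau}. The
degree-biased star is the one used in \cite{LS,KLL,Sz}. Closest in spirit is
the notion of smoothness of Li and Szegedy \cite{LS}, which averages the
logarithm of an extension probability over a random tree. What we add is the
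observation that ratios of extension probabilities telescope at a single
star, so that no inequality has to be carried through an induction.

\medskip

The second theorem of \cite{KLL} concerns the \emph{Cartesian product}
$T\sq H$. This is the graph on $V(T)\times V(H)$ in which two pairs are
adjacent when they agree in one coordinate and are adjacent in the other.

\begin{theorem}\label{thm:box}
Let $T$ be a tree. If a bipartite graph $H$ has Sidorenko's property, then so
does $T\sq H$.
\end{theorem}

In particular, grids of every dimension have Sidorenko's property. For
completeness we derive Theorem~\ref{thm:box} from Theorem~\ref{thm:main}.
Here we claim only a streamlining, as the auxiliary graph is that of
\cite{KLL} and the reduction to regular graphs is due to Szegedy \cite{Sz2}.

\medskip

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:box} that of Theorem~\ref{thm:box}. In
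Section~\ref{sec:remarks} we comment on entropy and on other tree
decompositions.

\section{Tree-arrangeable Bipartite Graphs}\label{sec:main}

We may assume that $H$ and $G$ each have an edge, as \eqref{eq:sido} is
trivial otherwise. Put $n=|V(G)|$, $\rho(v)=\deg_G(v)/n$, and
$\rho_0=t_{K_2}(G)=\frac1n\sum_v\rho(v)$.

Let $x:V(H)\to V(G)$ be a uniform random map, and let $x(S)$ denote its
restriction to $S$. For $a\in A$, let $I_a$ be the indicator of the event that
$x(a)$ is adjacent to $x(b)$ for every $b\in\Lambda_a$. Thus
$t_H(G)=\ex[\prod_{a\in A}I_a]$. Any function of $x$ can be evaluated at any
other map $h:V(H)\to V(G)$.

Tree-arrangeability enters only through the following lemma.

\begin{lemma}\label{lem:factor}
If $A$ is $T$-arrangeable, then there are functions $g_a\ge0$, $a\in A$, such
that $g_a$ is determined by $x(\Lambda_a)$, $\ex[I_ag_a]\le1$, and
\begin{equation}\label{eq:factor}
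 \prod_{a\in A}g_a(h)=\frac1{t_H(G)}\qquad\text{for every $h\in\Hom(H,G)$.}
\end{equation}
\end{lemma}

\begin{proof}
Root $T$ at any vertex $r$. Let $T_a$ consist of $a$ and its descendants.
Put $S_r=\emptyset$, and $S_c=\Lambda_c\cap\Lambda_a$ when $c$ is a child of
$a$. Define
\[
 t_a=\ex\Big[\prod_{u\in T_a}I_u\ \Big|\ x(S_a)\Big],
\]
so that $t_r=t_H(G)$. If $c$ is a child of $a$, then \eqref{eq:arr} gives
$\Lambda_u\cap\Lambda_v\subseteq S_c\subseteq\Lambda_a$ for all $u\in T_c$ and
$v\in A\setminus T_c$. So, given $x(a)$ and $x(\Lambda_a)$, the products
$\prod_{u\in T_c}I_u$ for the various children $c$ are independent, with means
$t_c$. Hence
\begin{equation}\label{eq:rec}
 t_a=\ex\Big[I_a\prod_{c\text{ child of }a}t_c\ \Big|\ x(S_a)\Big].
\end{equation}
Now set
\[
 g_a=\frac1{t_a}\prod_{c\text{ child of }a}t_c ,
\]
with $g_a=0$ where $t_a=0$. This is determined by $x(\Lambda_a)$, and
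\eqref{eq:rec} gives $\ex[I_ag_a]\le1$. At a homomorphism $h$ every $t_a$ is
positive, and $\prod_a g_a(h)$ telescopes to $1/t_r$.
\end{proof}

\begin{restateA}[Restated]
Every tree-arrangeable bipartite graph has Sidorenko's property.
\end{restateA}

\begin{proof}
Choose a vertex $X$ of $G$, taking the value $v$ with probability
$\rho(v)/(n\rho_0)$. Let $\sigma$ be the random homomorphism that sends every
vertex of $A$ to $X$ and the vertices of $B$ to independent uniform neighbors
of $X$. Then
\begin{equation}\label{eq:mean1}
 \ex\Big[\frac1{\rho(X)}\Big]
 =\sum_{v:\,\rho(v)>0}\frac1{n\rho_0}\le\frac1{\rho_0}.
\end{equation}
Suppose that $|\Lambda_a|=k\ge1$. On $\{a\}\cup\Lambda_a$, the map $\sigma$
coincides with a given homomorphic star centered at $v$ with probability
$n^{-k-1}\rho_0^{-1}\rho(v)^{1-k}$, whereas $x$ does so with probability
$n^{-k-1}$. Therefore
\begin{equation}\label{eq:mean2}
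 \ex\big[\rho(X)^{k-1}g_a(\sigma)\big]=\frac{\ex[I_ag_a]}{\rho_0}
 \le\frac1{\rho_0}.
\end{equation}
Thus $g_a(\sigma)$ is a product of $k$ non-negative factors of mean at most
$1/\rho_0$, namely $\rho(X)^{k-1}g_a(\sigma)$ and $k-1$ copies of $1/\rho(X)$.
If $\Lambda_a=\emptyset$, then $g_a$ is a constant at most $1$, and we discard
it.

Altogether we have $e=\sum_a|\Lambda_a|=|E(H)|$ factors $Z_1,\dots,Z_e$. By
\eqref{eq:factor}, their product is always at least $1/t_H(G)$, so the AM--GM
inequality gives
\[
 t_H(G)^{-1/e}\le\ex\Big[\frac{Z_1+\dots+Z_e}{e}\Big]\le\frac1{\rho_0}.
 \qedhere
\]
\end{proof}

\section{Cartesian products}\label{sec:box}

We first reduce to regular graphs. The lemma below is a weak form of a result
of Szegedy \cite{Sz2} (see also \cite{CR}), and we include a proof by the
standard method of types. Note that if $G$ has $n$ vertices and $m$ ordered
edges, then \eqref{eq:sido} for a graph $F$ reads
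\begin{equation}\label{eq:count}
 |\Hom(F,G)|\ge m^{|E(F)|}\,n^{|V(F)|-2|E(F)|}.
\end{equation}

\begin{lemma}\label{lem:regular}
Let $F$ have no isolated vertex. If \eqref{eq:count} holds for all regular
graphs $G$, then it holds for all graphs $G$.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices and $m>0$ ordered edges, and put $L=mN$ for a positive
integer $N$. Define a graph $G_N$ on the sequences in $V(G)^L$ that contain
each vertex $v$ exactly $N\deg_G(v)$ times. Join $y$ to $z$ if the list
$(y_i,z_i)_{i\le L}$ contains each ordered edge of $G$ exactly $N$ times.

Permutations of the coordinates act transitively on $G_N$ by automorphisms, so
$G_N$ is regular. It has at most $n^L$ vertices. It has $L!/(N!)^m$ ordered
edges, which is at least $m^L/(L+1)^m$, being the largest of at most $(L+1)^m$
multinomial coefficients with sum $m^L$. Each coordinate projection
$G_N\to G$ is a homomorphism, and $|V(F)|\le2|E(F)|$. Hence
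\[
 |\Hom(F,G)|^L\ge|\Hom(F,G_N)|
 \ge\Big(\frac{m^L}{(L+1)^m}\Big)^{|E(F)|}n^{L(|V(F)|-2|E(F)|)}.
\]
Take $L$-th roots and let $N\to\infty$.
\end{proof}

\begin{restateB}[Restated]
Let $T$ be a tree. If a bipartite graph $H$ has Sidorenko's property, then so
does $T\sq H$.
\end{restateB}

\begin{proof}
We may assume that $\tau=|V(T)|\ge2$, so that $T\sq H$ has no isolated vertex.
By Lemma~\ref{lem:regular}, we may also assume that $G$ is regular, of degree
$n\rho_0>0$.

The graph $T\sq K_2$ is tree-arrangeable. Indeed, each $u\in V(T)$ has one
copy $a_u$ in one color class and one copy $b_u$ in the other. The neighbors
of $b_u$ are the $a_w$ with $w$ equal or adjacent to $u$, and these $w$ form a
subtree of $T$.

As in \cite{KLL}, let $\Gamma$ be the graph on $\Hom(T,G)$ in which $f$ and
$f'$ are adjacent if $f(u)f'(u)\in E(G)$ for all $u\in V(T)$. For any graph
$F$, sending $h$ to the map $w\mapsto h(\cdot,w)$ is a bijection from
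$\Hom(T\sq F,G)$ to $\Hom(F,\Gamma)$. By regularity, $\Gamma$ has exactly
$n^\tau\rho_0^{\tau-1}$ vertices. By Theorem~\ref{thm:main}, it has
$|\Hom(T\sq K_2,G)|\ge n^{2\tau}\rho_0^{3\tau-2}$ ordered edges. Applying
\eqref{eq:count} to $H$ and $\Gamma$, we obtain
\begin{align*}
 |\Hom(T\sq H,G)|
 &\ge\big(n^{2\tau}\rho_0^{3\tau-2}\big)^{|E(H)|}
     \big(n^\tau\rho_0^{\tau-1}\big)^{|V(H)|-2|E(H)|}\\
 &=n^{\tau|V(H)|}\rho_0^{\tau|E(H)|+(\tau-1)|V(H)|}.
\end{align*}
The two exponents are the numbers of vertices and edges of $T\sq H$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We close with two comments on the proof in Section~\ref{sec:main}.

\medskip

\noindent{\bf Relation to entropy}.
Up to a power of $n$, the value $g_a(h)$ is the probability that a uniform
random element of $\Hom(H,G)$ agrees with the homomorphism $h$ on
$\{a\}\cup\Lambda_a$, given that it does so on $S_a$. Our argument is
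therefore dual to the entropy proofs. They construct a distribution that has
both the right marginals and the Markov property. We take the Markov property
from the uniform distribution and the marginals from $\sigma$, and never need
one distribution with both.

\medskip

\noindent{\bf Other tree decompositions}.
Stars are not essential. Suppose that the bags of a tree decomposition of $H$
induce edge-disjoint trees $K$, each with an edge, and that some homomorphism
$\pi$ from $H$ to a tree $R$ is injective on every bag. The proof of
Lemma~\ref{lem:factor} applies with bags in place of stars, and gives
functions $g_K$ determined by $x(V(K))$.

Let $\sigma$ be $\pi$ followed by the branching random walk of $R$ in $G$,
which sends a root of $R$ to $X$ and each other vertex to a uniform neighbor
of the image of its parent. Each $\sigma(u)$ is distributed as $X$, and
$\sigma$ restricts to a given $h\in\Hom(K,G)$ with probability
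\[
 n^{-|V(K)|}\rho_0^{-1}\prod_{u\in V(K)}\rho(h(u))^{1-\deg_K(u)};
\]
see \cite[Section 2.1]{CKLL}. So $g_K(\sigma)$ is the product of
$g_K(\sigma)\prod_u\rho(\sigma(u))^{\deg_K(u)-1}$ and $|E(K)|-1$ factors of
the form $1/\rho(\sigma(u))$, all of mean at most $1/\rho_0$. The AM--GM
inequality again gives \eqref{eq:sido}. This covers the strong tree
decompositions of \cite{CKLL} without one-vertex bags, for which $R$ is
obtained by gluing adjacent bags along the isomorphic subtrees provided by
the definition, or at any one vertex if they are disjoint.

\end{document}
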